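\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newenvironment{Prf}{\noindent\textbf{Proof.}}{\hfill $\Box$ \medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Symmetric lines in $\PG(\F^3\otimes\F^3)$ via cubic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
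\maketitle

\begin{abstract}
Lavrauw and Popiel classified the lines in the span of the Veronese surface in $\PG(5,\F)$ under the action of $\PGL(3,\F)$, for $\F$ finite, algebraically closed or real. We give a short proof of their classification. Over any field, a line that has no point of rank $1$ and lies in no conic plane is described by a three-dimensional commutative algebra and a unit of that algebra, taken modulo scalars and squares. The remaining lines reduce to binary forms. The $15$ orbits over a finite field can then be read off from the unit groups of six algebras, with no counting of lines and no exceptional small fields. The same description gives the stabilisers, and explains why the number of symmetric representatives of a tensor orbit is given by the same formula in odd and even characteristic.
\end{abstract}

\section{Introduction}

\subsection{Set-up and summary of results}
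Let $V=\F^3\otimes\F^3$ be the space of $3\times3$ matrices over a field $\F$. The points of rank $1$ in $\PG(V)$ form the Segre variety. Its stabiliser $G\le\PGL(V)$ is generated by transposition and the maps $M\mapsto BMC$ with $B,C\in\GL(3,\F)$. The symmetric points of rank $1$ form the Veronese surface $\cV_3(\F)$, and $K=\PGL(3,\F)$ acts on the span $\langle\cV_3(\F)\rangle\cong\PG(5,\F)$ by $M\mapsto DMD^\top$. A line of this span is a {\em symmetric representative} of its $G$-orbit. A $G$-orbit {\em splits} if its symmetric representatives form more than one $K$-orbit.

Over a finite field there are $14$ orbits of lines under $G$, labelled $o_4,\ldots,o_{17}$ by Lavrauw and Sheekey~\cite{LS}. Our aim is a simple proof of the main result of Lavrauw and Popiel~\cite{LP}.

\begin{Thm}\label{main}
Let $\F=\F_q$, where $q$ is any prime power.
\begin{itemize}
\item[(i)] The $G$-orbits of lines without a symmetric representative are $o_4$, $o_7$ and $o_{11}$.
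\item[(ii)] There are exactly $15$ $K$-orbits of lines in $\langle\cV_3(\F_q)\rangle$, with representatives as in Table~\ref{tab:reps}. In particular, $o_8$ and $o_{13}$ split for all $q$, $o_{14}$ and $o_{15}$ split exactly when $q$ is odd, $o_{12}$ and $o_{16}$ split exactly when $q$ is even, and no other orbit splits.
\end{itemize}
\end{Thm}

The proof rests on one construction. If $R$ is a commutative algebra of dimension $3$ and $\delta$ is a unit of $R$, then the forms $(a,b)\mapsto\lambda(ab)$, where $\lambda$ runs over the linear functionals vanishing at $\delta$, make up a line. We show that all lines outside two elementary families arise in this way. The algebra $R$ determines the $G$-orbit, and the class of $\delta$ modulo scalars and squares accounts for the splitting.

Theorem~\ref{main} is proved in Section~\ref{sec:orbits}. Stabilisers and orbit sizes are obtained in Section~\ref{sec:stabs}, algebraically closed fields and the real numbers are treated in Section~\ref{sec:other}, and Section~\ref{sec:pencils} records the consequence for pencils of conics.

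\begin{table}[!t]
\begin{tabular}{ccccc}
\toprule
Orbit & All $q$ & Second orbit, $q$ odd & Second orbit, $q$ even & Conditions\\
\midrule
$o_5$ & $\sm{x&\cdot&\cdot\\ \cdot&y&\cdot\\ \cdot&\cdot&\cdot}$ &&&\\ \addlinespace
$o_6$ & $\sm{x&y&\cdot\\ y&\cdot&\cdot\\ \cdot&\cdot&\cdot}$ &&&\\ \addlinespace
$o_8$ & $\sm{x&\cdot&\cdot\\ \cdot&y&\cdot\\ \cdot&\cdot&y}$ & $\sm{x&\cdot&\cdot\\ \cdot&y&\cdot\\ \cdot&\cdot&\tau y}$ & $\sm{x&\cdot&\cdot\\ \cdot&\cdot&y\\ \cdot&y&\cdot}$ &\\ \addlinespace
$o_9$ & $\sm{x&\cdot&y\\ \cdot&y&\cdot\\ y&\cdot&\cdot}$ &&&\\ \addlinespace
$o_{10}$ & $\sm{vx&y&\cdot\\ y&x+uy&\cdot\\ \cdot&\cdot&\cdot}$ &&& $(*)$\\ \addlinespace
$o_{12}$ & $\sm{\cdot&x&\cdot\\ x&\cdot&y\\ \cdot&y&\cdot}$ && $\sm{\cdot&x&\cdot\\ x&x+y&y\\ \cdot&y&\cdot}$ &\\ \addlinespace
$o_{13}$ & $\sm{\cdot&x&\cdot\\ x&y&\cdot\\ \cdot&\cdot&y}$ & $\sm{\cdot&x&\cdot\\ x&y&\cdot\\ \cdot&\cdot&\tau y}$ & $\sm{\cdot&x&\cdot\\ x&x+y&\cdot\\ \cdot&\cdot&y}$ &\\ \addlinespace
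$o_{14}$ & $\sm{x&\cdot&\cdot\\ \cdot&x+y&\cdot\\ \cdot&\cdot&y}$ & $\sm{x&\cdot&\cdot\\ \cdot&\tau(x+y)&\cdot\\ \cdot&\cdot&y}$ &&\\ \addlinespace
$o_{15}$ & $\sm{vy&x&\cdot\\ x&ux+y&\cdot\\ \cdot&\cdot&x}$, $-v\in\Box$ & $\sm{vy&x&\cdot\\ x&ux+y&\cdot\\ \cdot&\cdot&x}$, $-v\notin\Box$ && $(*)$\\ \addlinespace
$o_{16}$ & $\sm{\cdot&\cdot&x\\ \cdot&x&y\\ x&y&\cdot}$ && $\sm{\cdot&\cdot&x\\ \cdot&x&y\\ x&y&y}$ &\\ \addlinespace
$o_{17}$ & $\sm{\alpha^{-1}x&y&\cdot\\ y&\beta y-\gamma x&x\\ \cdot&x&y}$ &&& $(**)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The representatives of \cite{LP}. Here $x,y$ run over $\F$, a dot is $0$, $\Box$ is the set of squares, and $\tau\notin\Box$. Condition $(*)$ is that $v\ne0$ and $X^2+uX-v^{-1}$ is irreducible. Condition $(**)$ is that $X^3+\gamma X^2-\beta X+\alpha$ is irreducible. Any choice of parameters meeting the conditions may be made in each entry.}
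\label{tab:reps}
\end{table}

\subsection{Historical context and commentary}
In characteristic different from $2$, the problem is that of classifying pencils of conics. This was done by Jordan~\cite{Jordan} over $\mathbb R$ and $\mathbb C$, and by Dickson~\cite{Dickson} over finite fields of odd order; for the latter case see also Taniguchi and Thorne~\cite{TT}. The only proof of Theorem~\ref{main} for all $q$ that we know of is that of~\cite{LP}, on which later work such as~\cite{AL} relies. It examines the $14$ tensor orbits in turn. For $o_{15}$ it uses several explicit changes of coordinates. For $o_{17}$ it counts all lines of constant rank $3$, which requires the stabilisers for other orbits and a study of normal rational curves. Below, the case $o_{17}$ comes down to the fact that $q^2+q+1$ is odd.

Attaching an algebra to a pair of symmetric forms is a well-established idea, and we claim no credit for it. Waterhouse~\cite{Waterhouse} studies such pairs, in characteristic $2$, through inner products on modules. Bhargava~\cite[Theorem~4]{Bhargava} parametrises pairs of integral symmetric $3\times3$ matrices of non-zero discriminant by a cubic ring, an ideal and an element $\delta$, and our construction is modelled on this. Wood~\cite{Wood} extends the parametrisation to arbitrary bases, provided that the determinant of the pencil is not a zero divisor. The use of $A^{-1}B$ and of units modulo squares appears, for instance, in Bhargava, Gross and Wang~\cite{BGW}, and Ishitsuka and Ito~\cite{II} give a version over arbitrary fields. Self-adjoint operators as invariants of a bilinear map are used by Wilson~\cite{Wilson}.

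What we add is a direct form of this correspondence for lines rather than pairs, and the deduction of the full classification from it. It needs neither a non-singular member nor a non-zero determinant, so it includes $o_{12}$ and the field $\F_2$. None of the results just mentioned is used. The classification of $G$-orbits~\cite{LS} serves only to list and name those orbits, and the $K$-orbits are found without it.

\section{Preliminaries}

\subsection{Orbits of lines under $G$}
Three $G$-invariants of a line $\langle A,B\rangle$ suffice for our purposes:
\begin{itemize}
\item its {\em spans}, the unordered pair of dimensions of the spaces spanned by all rows, and by all columns, of $A$ and $B$;
\item its number of points of rank $1$;
\item the factorisation {\em type} of the polynomial $\det(xA+yB)$.
\end{itemize}
The type is written as $0$, $(1^3)$, $(1^21)$, $(111)$, $(12)$ or $(3)$, listing the degrees and multiplicities of the irreducible factors.

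\begin{Thm}[Lavrauw and Sheekey \cite{LS}]\label{thm:LS}
Over $\F_q$, the $G$-orbits of lines in $\PG(V)$ are the $14$ orbits in Table~\ref{tab:G}. Over $\mathbb R$ the same list applies without $o_{17}$, and over an algebraically closed field it applies without $o_{10}$, $o_{15}$ and $o_{17}$.
\end{Thm}

The last three columns of Table~\ref{tab:G} are read off from the second. No two rows agree in all three, so these invariants determine the $G$-orbit.

\begin{table}[!t]
\begin{tabular}{llccc}
\toprule
Orbit & Spanning matrices & Spans & Rank-$1$ points & Type\\
\midrule
$o_4$ & $E_{11}$, \ $E_{12}$ & $1,2$ & all & $0$\\
$o_7$ & $E_{13}$, \ $E_{11}+E_{22}$ & $2,3$ & $1$ & $0$\\
$o_{11}$ & $E_{11}+E_{22}$, \ $E_{12}+E_{23}$ & $2,3$ & $0$ & $0$\\
\midrule
$o_5$ & $E_{11}$, \ $E_{22}$ & $2,2$ & $2$ & $0$\\
$o_6$ & $E_{11}$, \ $E_{12}+E_{21}$ & $2,2$ & $1$ & $0$\\
$o_{10}$ & $E_{11}+E_{22}+uE_{12}$, \ $E_{12}+vE_{21}$ & $2,2$ & $0$ & $0$\\
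\midrule
$o_8$ & $E_{11}$, \ $E_{22}+E_{33}$ & $3,3$ & $1$ & $(1^21)$\\
$o_9$ & $E_{31}$, \ $I$ & $3,3$ & $1$ & $(1^3)$\\
\midrule
$o_{12}$ & $E_{11}+E_{22}$, \ $E_{13}+E_{32}$ & $3,3$ & $0$ & $0$\\
$o_{13}$ & $E_{11}+E_{22}$, \ $E_{12}+E_{33}$ & $3,3$ & $0$ & $(1^21)$\\
$o_{14}$ & $E_{11}+E_{22}$, \ $E_{22}+E_{33}$ & $3,3$ & $0$ & $(111)$\\
$o_{15}$ & $I+uE_{12}$, \ $E_{12}+vE_{21}$ & $3,3$ & $0$ & $(12)$\\
$o_{16}$ & $I$, \ $E_{12}+E_{23}$ & $3,3$ & $0$ & $(1^3)$\\
$o_{17}$ & $I$, \ $E_{12}+E_{23}+\alpha E_{31}+\beta E_{32}+\gamma E_{33}$ & $3,3$ & $0$ & $(3)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The $G$-orbits of lines, from \cite[p.~146]{LS}. The $E_{ij}$ are matrix units, and the parameters satisfy $(*)$ and $(**)$.}
\label{tab:G}
\end{table}

\subsection{Symmetric forms and algebras}
In this subsection $\F$ is arbitrary. We regard a line of $\langle\cV_3(\F)\rangle$ as a two-dimensional space $L$ of symmetric bilinear forms on $W=\F^3$, and write $\rad L$ for the intersection of their radicals. An {\em equivalence} from a space of forms $L$ to a space of forms $L'$ is a linear bijection $g$ between the underlying vector spaces such that $L=\{M(g\,\cdot\,,g\,\cdot\,):M\in L'\}$. Thus $K$-orbits are equivalence classes, and the stabiliser $K_L$ is isomorphic to the group of self-equivalences of $L$ modulo scalars.

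An operator $T$ is {\em self-adjoint} for $L$ if $M(Ta,b)=M(a,Tb)$ for all $M\in L$ and all vectors $a,b$. In matrix terms, $MT$ is symmetric for every $M\in L$. If $L=\langle A,B\rangle$ with $A$ non-singular, then $T=A^{-1}B$ is self-adjoint, because $B$ and $BA^{-1}B$ are symmetric. Hence so is every polynomial in $T$.

An {\em algebra} is a commutative, associative $\F$-algebra with $1$. It is {\em quadratic} or {\em cubic} if it has dimension $2$ or $3$.

\begin{Def}
\textnormal{Let $R$ be an algebra. For $\lambda$ in the dual space $R^\vee$ and $\delta\in R$, put
\[
M_\lambda(a,b)=\lambda(ab)\quad(a,b\in R),\qquad L(R,\delta)=\{M_\lambda:\lambda\in R^\vee,\ \lambda(\delta)=0\}.
\]}
\end{Def}

The map $\lambda\mapsto M_\lambda$ is injective. So $L(R,\delta)$ has dimension $2$ when $R$ is quadratic and $\delta=0$, and when $R$ is cubic and $\delta\neq0$. The radical of $M_\lambda$ is the largest ideal inside $\ker\lambda$. In particular, $M_\lambda$ has rank $1$ exactly when $\ker\lambda$ is an ideal of codimension $1$, and $\rad L(R,\delta)$ is the largest ideal inside $\F\delta$.

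\begin{La}\label{lem:cyclic}
Let $L$ be a two-dimensional space of symmetric forms on a space $U$ of dimension $2$ or $3$. Suppose that $R$ is an algebra of self-adjoint operators for $L$, and that $Re=U$ for some $e\in U$. Then $L$ is equivalent to $L(R,\delta)$ for some $\delta\in R$.
\end{La}

\begin{Prf}
If $ae=0$ then $aU=Rae=0$, so $a\mapsto ae$ is a bijection from $R$ to $U$. For $M\in L$ we have $M(ae,be)=M(e,abe)$, so $M$ corresponds to $M_\lambda$ with $\lambda(a)=M(e,ae)$. These functionals form a subspace of codimension at most $1$ in $R^\vee$, which is the annihilator of some $\delta$.
\end{Prf}

\begin{La}\label{lem:rigid}
Suppose that $R,R'$ are quadratic algebras and $\delta=\delta'=0$, or that $R,R'$ are cubic algebras with units $\delta,\delta'$. The equivalences from $L(R,\delta)$ to $L(R',\delta')$ are precisely the maps $a\mapsto r\sigma(a)$, where $\sigma:R\to R'$ is an algebra isomorphism, $r$ is a unit of $R'$, and
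\begin{equation}\label{eq:rigid}
r^2\sigma(\delta)\in\F^\times\delta'.
\end{equation}
\end{La}

\begin{Prf}
We first show that the self-adjoint operators for $L(R,\delta)$ are the multiplications by elements of $R$. An operator $T$ is self-adjoint if and only if
\[
T(a)b-aT(b)\in\F\delta\quad\text{for all } a,b\in R.
\]
Multiplications satisfy this, so we may subtract one and assume that $T(1)=0$. Taking $b=1$ gives $T(a)=\varphi(a)\delta$ for some linear functional $\varphi$. If $\delta=0$ then $T=0$. Otherwise we cancel the unit $\delta$ and obtain $\varphi(a)b-\varphi(b)a\in\F\cdot1$. Choosing $a,b$ so that $1,a,b$ is a basis gives $\varphi(a)=\varphi(b)=0$, and again $T=0$.

Conjugation by an equivalence $g$ matches the self-adjoint operators of the two spaces. It therefore induces an isomorphism $\sigma:R\to R'$ with $g(ab)=\sigma(a)g(b)$. Hence $g(a)=r\sigma(a)$, where $r=g(1)$ is a unit because $g$ is onto. Finally, any map of this shape pulls $M_{\lambda'}$ back to $M_\lambda$, where $\lambda(a)=\lambda'(r^2\sigma(a))$. So it is an equivalence exactly when $r^2\sigma(\delta)$ and $\delta'$ are annihilated by the same functionals, which is \eqref{eq:rigid}.
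\end{Prf}

\section{Line orbits over a finite field}\label{sec:orbits}

We divide the lines $L$ of $\langle\cV_3(\F)\rangle$ into three kinds:
\begin{itemize}
\item[(I)] $\rad L\ne0$, that is, $L$ lies in the plane of a conic of $\cV_3(\F)$;
\item[(II)] $\rad L=0$ and $L$ has a point of rank $1$;
\item[(III)] $\rad L=0$ and $L$ has no point of rank $1$.
\end{itemize}
The three propositions below classify each kind over an arbitrary field. In the text following each one we specialise to $\F=\F_q$.

Both spans of a symmetric line equal $3-\dim\rad L$. Table~\ref{tab:G} therefore shows at once that $o_4$, $o_7$ and $o_{11}$ have no symmetric representative.

\subsection*{Lines of kind I: orbits $o_5$, $o_6$ and $o_{10}$}
Since $\dim L=2$, the radical has dimension $1$. We may view $L$ as a space of forms on the two-dimensional space $U=W/\rad L$, and two such lines are equivalent exactly when these induced spaces are.

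\begin{Pro}\label{pro:I}
The map $S\mapsto L(S,0)$ gives a bijection from isomorphism classes of quadratic algebras to $K$-orbits of lines of kind I.
\end{Pro}

\begin{Prf}
On $U$, the sum of two independent forms of rank $1$ is non-singular. So $L=\langle A,B\rangle$ with $A$ non-singular on $U$. The operator $T=A^{-1}B$ is not scalar, so some $e\in U$ is not an eigenvector. Lemma~\ref{lem:cyclic} applies to $S=\F[T]$ and $e$, and Lemma~\ref{lem:rigid} shows that $S$ is unique up to isomorphism.
\end{Prf}

The quadratic algebras over $\F=\F_q$ are $\F\times\F$, $\F[t]/(t^2)$ and $\F_{q^2}$. They have $2$, $1$ and $0$ ideals of codimension $1$, so their lines have $2$, $1$ and $0$ points of rank $1$. Thus $o_5$, $o_6$ and $o_{10}$ each contain exactly one $K$-orbit.

\subsection*{Lines of kind II: orbits $o_8$ and $o_9$}
Here the point $\langle A\rangle$ of rank $1$ is unique, since the radicals of two such points would meet non-trivially. Put $H=\rad A$ and $L=\langle A,B\rangle$. Call two forms {\em similar} if one is congruent to a non-zero multiple of the other. The similarity class of the binary form $B|_H$ depends only on the orbit of $L$.

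\begin{Pro}\label{pro:II}
The map $L\mapsto B|_H$ gives a bijection from $K$-orbits of lines of kind II to similarity classes of non-zero binary symmetric forms.
\end{Pro}

\begin{Prf}
Orthogonality refers to $B$. If $B|_H=0$, take $w\notin H$. A non-zero vector of $H$ orthogonal to $w$ then lies in $\rad L$, a contradiction.

If $B|_H$ is non-singular then $W=\langle w\rangle\perp H$ for some $w$. Subtracting a multiple of $A$ from $B$, we may assume that $B(w,w)=0$. Then $L$ consists of the block diagonal matrices $\diag(x,\,yB|_H)$. Every non-singular binary form occurs in this way.

If $B|_H$ has rank $1$, choose a basis $w_2,w_3$ of $H$ with $w_3\in\rad(B|_H)$, and scale $B$ so that $B(w_2,w_2)=1$. Choose $w_1\notin H$ orthogonal to $w_2$. As $w_3\notin\rad L$, we can scale $w_3$ so that $B(w_1,w_3)=1$. Subtracting a multiple of $A$ makes $B(w_1,w_1)=0$, and $L$ is then the line in row $o_9$ of Table~\ref{tab:reps}.
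\end{Prf}

The last two cases have types $(1^21)$ and $(1^3)$, so they give $o_8$ and $o_9$ respectively. A non-singular binary symmetric form is either alternating or diagonalisable. For $q$ odd it is therefore similar to exactly one of $\diag(1,1)$ and $\diag(1,\tau)$, these being distinguished by the determinant modulo squares. For $q$ even it is similar to exactly one of $\diag(1,1)$ and $\sm{0&1\\1&0}$. So $o_8$ contains two $K$-orbits and $o_9$ contains one.

\subsection*{Lines of kind III: orbits $o_{12},\ldots,o_{17}$}
For an algebra $R$, write
\[
P(R)=R^\times/\F^\times\qquad\text{and}\qquad\Gamma(R)=P(R)/P(R)^2,
\]
so that $\Gamma(R)$ is the group of units modulo scalars and squares.

\begin{Pro}\label{pro:III}
Up to equivalence, the lines of kind III are the lines $L(R,\delta)$ with $R$ a cubic algebra and $\delta\in R^\times$. The line determines $R$ up to isomorphism, and the $K$-orbits belonging to a given $R$ correspond bijectively to the orbits of $\Aut(R)$ on $\Gamma(R)$.
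\end{Pro}

\begin{Prf}
Let $L=\langle A,B\rangle$ be of kind III. We look for $R$ and $e$ as in Lemma~\ref{lem:cyclic}.

Suppose first that one of $A,B$, say $A$, is non-singular, and put $T=A^{-1}B$. For each $c\in\F$, the operator $T-c$ has the same rank as $B-cA$, which is at least $2$. A $3\times3$ matrix with more than one invariant factor has a linear invariant factor, and hence an eigenspace of dimension at least $2$. So $T$ has a cyclic vector $e$, and we take $R=\F[T]$.

Otherwise $A$ and $B$ have rank $2$, with distinct radicals $\langle e_1\rangle$ and $\langle e_2\rangle$ respectively. The functionals $\varphi_1=B(e_1,\cdot\,)$ and $\varphi_2=A(e_2,\cdot\,)$ are non-zero, and $\varphi_1(e_2)=\varphi_2(e_1)=0$. Define $T_ia=\varphi_i(a)e_i$ for $i=1,2$. Then $T_1$ is self-adjoint, since
\[
A(T_1a,b)=0\qquad\text{and}\qquad B(T_1a,b)=\varphi_1(a)\varphi_1(b),
\]
and likewise so is $T_2$. Also $T_1T_2=T_2T_1=0$ and $T_i^2=\varphi_i(e_i)T_i$, so the span $R$ of $1,T_1,T_2$ is an algebra. Pick $e\notin\langle e_1,e_2\rangle$. If $\varphi_1(e)=0$ then $\varphi_1(e_1)\ne0$, and we replace $e$ by $e+e_1$, which leaves $\varphi_2(e)$ unchanged. After doing the same for $\varphi_2$, we have $\varphi_1(e)\varphi_2(e)\neq0$. Now $Re$ contains $e$, $e_1$ and $e_2$, so $Re=W$.

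In both cases $L$ is equivalent to some $L(R,\delta)$ with $R$ cubic and $\delta\ne0$. Such a line is of kind III exactly when $\delta$ is a unit. Indeed, if the ideal $\delta R$ has dimension $1$ then it lies in the radical of the line. If it has dimension $2$ then it is the kernel of some $\lambda$, and $M_\lambda$ is a point of rank $1$ on the line. If $\delta R=R$ then no proper ideal contains $\delta$, so the radical is zero and there is no point of rank $1$. The second sentence of the proposition now follows from Lemma~\ref{lem:rigid}.
\end{Prf}

There are six cubic algebras over $\F=\F_q$, listed in Table~\ref{tab:alg}. To see this, write the algebra as a product of local algebras. A local algebra of dimension at most $3$ is either a field or has residue field $\F$, and in the latter case its maximal ideal is principal or has square zero.

\begin{table}[!t]
\begin{tabular}{llccc}
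\toprule
 & $R$ & $P(R)$ & $\Aut(R)$ & Type\\
\midrule
$R_{12}$ & $\F[s,t]/(s,t)^2$ & $1+N$ & $\GL(2,q)$ & $0$\\
$R_{13}$ & $\F\times\F[t]/(t^2)$ & $\F^\times\times(1+N)$ & $C_{q-1}$ & $(1^21)$\\
$R_{14}$ & $\F\times\F\times\F$ & $\F^\times\times\F^\times$ & $\Sym_3$ & $(111)$\\
$R_{15}$ & $\F\times\F_{q^2}$ & $\F_{q^2}^\times$ & $C_2$ & $(12)$\\
$R_{16}$ & $\F[t]/(t^3)$ & $1+N$ & $E_q:C_{q-1}$ & $(1^3)$\\
$R_{17}$ & $\F_{q^3}$ & $C_{q^2+q+1}$ & $C_3$ & $(3)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The cubic algebras over $\F=\F_q$. Here $N$ is the nilradical, $C_k$ is cyclic of order $k$, and $E_q$ is elementary abelian of order $q$. The automorphisms of $R_{16}$ are $t\mapsto ct+dt^2$ with $c\ne0$.}
\label{tab:alg}
\end{table}

\begin{La}\label{lem:label}
For $12\le i\le17$ and every unit $\delta$, the line $L(R_i,\delta)$ lies in $o_i$.
\end{La}

\begin{Prf}
Replacing $M(a,b)$ by $M(\delta a,b)$ is an element of $G$ taking $L(R,\delta)$ to $L(R,1)$. So it suffices to check that $L(R_i,1)$ has the type shown in Table~\ref{tab:alg}. In the obvious bases,
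\[
L(R_{12},1)=\left\{\sm{\cdot&x&y\\ x&\cdot&\cdot\\ y&\cdot&\cdot}\right\}\qquad\text{and}\qquad L(R_{14},1)=\{\diag(x,y,-x-y)\}.
\]
Each of the other four algebras is $\F[X]/(f)$ for a monic cubic $f$ of the stated type. Let $\lambda$ be the coefficient of $X^2$ in the basis $1,X,X^2$. Then $L(R,1)$ is spanned by the non-singular form $A=M_\lambda$ and the form $B(a,b)=\lambda(Xab)$. As $A^{-1}B$ is multiplication by $X$, its characteristic polynomial is $f$.
\end{Prf}

\begin{La}\label{lem:units}
The group $\Aut(R_i)$ has two orbits on $\Gamma(R_i)$ if $q$ is odd and $i\in\{13,14,15\}$, or if $q$ is even and $i\in\{12,13,16\}$. In all other cases $\Gamma(R_i)$ is trivial.
\end{La}

\begin{Prf}
We use Table~\ref{tab:alg}, noting that factors of odd order in $P(R)$ contribute nothing to $\Gamma(R)$, and that the trivial class is always an orbit.

Let $q$ be odd. Then $1+N$ and $C_{q^2+q+1}$ have odd order. So $\Gamma(R_i)$ is trivial for $i=12,16,17$, has order $2$ for $i=13,15$, and has order $4$ for $i=14$. In the last case, $\Sym_3$ permutes the three non-trivial classes $(\tau,1,1)$, $(1,\tau,1)$, $(1,1,\tau)$ transitively.

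Let $q$ be even. Then all factors other than $1+N$ have odd order. We have $(1+n)^2=1+n^2$, and $\{n^2:n\in N\}=N^2$ in each algebra because every scalar is a square. Hence $1+n\mapsto n$ induces an isomorphism $\Gamma(R)\cong N/N^2$. This group is non-zero exactly for $i=12,13,16$, and there $\Aut(R_i)$ induces the full general linear group on it.
\end{Prf}

\subsection*{Proof of Theorem~\ref{main}}
We have shown that $o_4$, $o_7$ and $o_{11}$ have no symmetric representative, and that each of the other orbits contains the number of $K$-orbits claimed. For either parity of $q$, the three kinds contribute $3+3+9=15$ orbits. It remains to check the particular matrices in Table~\ref{tab:reps}.

The required parameters exist. Irreducible cubics exist, and for a given $v\ne0$ the polynomial $X^2+uX-v^{-1}$ has a root $z\in\F^\times$ only if $u=(vz)^{-1}-z$, which excludes at most $q-1$ values of $u$.

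By inspection, each matrix has the invariants of its orbit in Table~\ref{tab:G}. For $o_{10}$ the upper left minor is $vx^2+uvxy-y^2$, and for $o_{15}$ and $o_{17}$ the determinants are
\[
x(vy^2+uvxy-x^2)\qquad\text{and}\qquad-\alpha^{-1}(x^3+\gamma x^2y-\beta xy^2+\alpha y^3).
\]

Finally, we separate two entries in the same row, using the same invariant as \cite{LP}. Call a point of rank $2$ {\em hyperbolic} if the non-singular binary form that it induces is congruent to $\sm{0&1\\1&0}$. For $q$ odd this means that the negative of the determinant of that form is a square, and for $q$ even that the matrix has zero diagonal. (These are the exterior points and the points of the nucleus plane, respectively.) Let $h$ be the number of hyperbolic points on a line. For $q$ odd, exactly one of $-1$ and $-\tau$ is a square. The two entries in a row thus have the following values of $h$, in some order.
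\[
\begin{array}{c|cccccc}
 & o_8 & o_{12} & o_{13} & o_{14} & o_{15} & o_{16}\\ \hline
q\text{ odd} & 1,\ 0 & & 2,\ 1 & 3,\ 1 & 1,\ 0 & \\
q\text{ even} & 1,\ 0 & q+1,\ 1 & 1,\ 0 & & & 1,\ 0
\end{array}
\]
They are therefore inequivalent, and the proof is complete. \hfill$\Box$

\section{Line stabilisers over a finite field}\label{sec:stabs}

Let $\F=\F_q$. We write $Y:Z$ for a split extension and $Y.Z$ for an extension that need not split, in both cases with $Y$ normal. For $q$ odd, $\CO^\pm(2,q)$ denotes the group of similitudes of the hyperbolic or anisotropic binary form, of order $2(q-1)(q\mp1)$.

\begin{Thm}\label{thm:stabs}
The stabilisers of lines, and the number of symmetric representatives of each $G$-orbit, are as in Table~\ref{tab:stabs}. For $12\le i\le 17$, the number for $o_i$ is $|K|/|\Aut(R_i)|$.
\end{Thm}

\begin{table}[!t]
\begin{tabular}{cccc}
\toprule
Orbit & $q$ odd & $q$ even & Number of lines\\
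\midrule
$o_5$ & \multicolumn{2}{c}{$E_q^2:(C_{q-1}^2:C_2)$} & $\frac12q(q+1)(q^2+q+1)$\\ \addlinespace[2pt]
$o_6$ & \multicolumn{2}{c}{$E_q^2:((E_q\times C_{q-1}):C_{q-1})$} & $(q+1)(q^2+q+1)$\\ \addlinespace[2pt]
$o_8$ & $\CO^+(2,q)$; \ $\CO^-(2,q)$ & $\GL(2,q)$; \ $E_q\times C_{q-1}$ & $q^4(q^2+q+1)$\\ \addlinespace[2pt]
$o_9$ & $E_q^2:C_{q-1}$ & $(E_q.E_q):C_{q-1}$ & $q(q+1)(q^3-1)$\\ \addlinespace[2pt]
$o_{10}$ & \multicolumn{2}{c}{$E_q^2:(C_{q^2-1}:C_2)$} & $\frac12q(q^3-1)$\\ \addlinespace[2pt]
$o_{12}$ & $\GL(2,q)$ & $E_q^2:\GL(2,q)$; \ $E_q^2:(E_q:C_{q-1})$ & $q^2(q^2+q+1)$\\ \addlinespace[2pt]
$o_{13}$ & $C_2\times C_{q-1}$ (both) & $E_q:C_{q-1}$; \ $E_q$ & $|K|/(q-1)$\\ \addlinespace[2pt]
$o_{14}$ & $C_2^2:\Sym_3$; \ $C_2^2:C_2$ & $\Sym_3$ & $|K|/6$\\ \addlinespace[2pt]
$o_{15}$ & $C_2^2$; \ $C_4$ & $C_2$ & $|K|/2$\\ \addlinespace[2pt]
$o_{16}$ & $E_q:C_{q-1}$ & $E_q^2:C_{q-1}$; \ $E_q.E_q$ & $|K|/(q^2-q)$\\ \addlinespace[2pt]
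$o_{17}$ & $C_3$ & $C_3$ & $|K|/3$\\
\bottomrule
\end{tabular}
\medskip
\caption{Stabilisers in $K$, where $|K|=q^3(q^3-1)(q^2-1)$. When an orbit splits, the line with more hyperbolic points is listed first.}
\label{tab:stabs}
\end{table}

\subsection*{Lines of kind I}
Scale a self-equivalence so that it is the identity on $\rad L$. By Lemma~\ref{lem:rigid}, the maps induced on $U$ form the group $S^\times:\Aut(S)$. Those inducing the identity form $\operatorname{Hom}(U,\rad L)\cong E_q^2$. A complement to $\rad L$ in $W$ splits the extension, so $K_L\cong E_q^2:(S^\times:\Aut(S))$.

\subsection*{Lines of kind II}
We keep the notation of Proposition~\ref{pro:II}. For $o_8$, the radicals $H$ and $\langle w\rangle$ of the two singular points are preserved. Scaling so that $w$ is fixed identifies $K_L$ with the group of similitudes of $B|_H$. For $q$ odd this is $\CO^\pm(2,q)$. For $q$ even it is $\GL(2,q)$ if the form is alternating. Otherwise it is the product of the scalars with the isometry group $\left\{\sm{1+c&c\\c&1+c}\right\}\cong E_q$ of $\diag(1,1)$.

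For $o_9$, both $H$ and $\langle w_3\rangle$ are preserved. The conditions $B(gw_1,gw_2)=0$ and $B(gw_1,gw_3)=B(gw_2,gw_2)$ then show that, up to scalars, the self-equivalences $g$ are
\[
w_1\mapsto w_1+cw_2+dw_3,\qquad w_2\mapsto z(w_2-cw_3),\qquad w_3\mapsto z^2w_3\qquad(z\ne0).
\]
Those with $z=1$ form a normal subgroup of order $q^2$, with law $(c,d)(c',d')=(c+c',d+d'-cc')$. It is elementary abelian for $q$ odd and has exponent $4$ for $q$ even. The maps with $c=d=0$ form a complement $C_{q-1}$.

For both kinds I and II, the numbers of lines follow from the orbit--stabiliser theorem.

\subsection*{Lines of kind III}
Let $L=L(R,\delta)$, and let $J=\{r\in P(R):r^2=1\}$. By Lemma~\ref{lem:rigid}, there is an exact sequence
\begin{equation}\label{eq:exact}
1\longrightarrow J\longrightarrow K_L\longrightarrow\Aut(R)_{[\delta]}\longrightarrow1,
\end{equation}
where the last group is the stabiliser of the class $[\delta]\in\Gamma(R)$. An $\Aut(R)$-orbit of size $m$ on $\Gamma(R)$ thus accounts for $m|K|/(|J|\,|\Aut(R)|)$ lines. Now $J$ and $\Gamma(R)$ are the kernel and cokernel of squaring on the finite group $P(R)$, so they have the same order. The total is therefore $|K|/|\Aut(R)|$, whatever the characteristic. This explains a coincidence observed in~\cite{LP}.

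From Table~\ref{tab:alg}, the group $J$ is $C_2$, $C_2^2$, $C_2$ for $R_{13}$, $R_{14}$, $R_{15}$ when $q$ is odd. It is $E_q^2$, $E_q$, $E_q$ for $R_{12}$, $R_{13}$, $R_{16}$ when $q$ is even, and it is trivial in all other cases.

For $\delta=1$ we get $K_L=J:\Aut(R)$. (For $R_{16}$ with $q$ even, the maps $t\mapsto t+dt^2$ centralise $J$, giving $E_q^2:C_{q-1}$.) When the orbit splits, this is the line with the larger $h$. Indeed, for $q$ odd the vector $1$ is isotropic and outside the radical of each non-zero form in $L(R,1)$, so all points of rank $2$ are hyperbolic. For $q$ even, the coefficient of $t$ gives an alternating form in $L(R,1)$, and for $R_{12}$ all forms in $L(R,1)$ are alternating.

For the non-trivial class, take $\delta=(\tau,1)$ in $R_{13}$ and $\delta=(\tau,1,1)$ in $R_{14}$ when $q$ is odd, and $\delta=1+t$ in $R_{12}$ and $R_{13}$ when $q$ is even. Then $\Aut(R)_{[\delta]}$ is $C_{q-1}$, $C_2$, $E_q:C_{q-1}$ and $1$, respectively. In each case it fixes $\delta$ itself, so \eqref{eq:exact} splits. Two cases remain.

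For $R_{15}$ with $q$ odd, take $\delta=(1,\omega)$ with $\omega$ a non-square in $\F_{q^2}$. Then $|K_L|=4$. If $\sigma\ne1$ and $r=(1,z)$ satisfy \eqref{eq:rigid}, then $z^2=\omega^{1-q}$, and so $z^{q+1}=\omega^{(1-q^2)/2}=-1$. The square of $a\mapsto r\sigma(a)$ is multiplication by $r\sigma(r)=(1,-1)$, which is not a scalar. Hence $K_L\cong C_4$.

For $R_{16}$ with $q$ even, take $\delta=1+t$. Then $\Aut(R)_{[\delta]}$ consists of the maps $t\mapsto t+dt^2$, so $K_L$ has shape $E_q.E_q$. This completes the proof of Theorem~\ref{thm:stabs}. \hfill$\Box$

\medskip
The group orders agree with those derived in the text of~\cite{LP}, but five structural descriptions in the table of stabilisers in the arXiv version of that paper need amending.
\begin{itemize}
\item The entry for $o_{10}$ lacks a factor of order $q-1$.
\item For $o_8$ with $q$ odd, the similitude group need not be $C_{q-1}\times\mathrm O^\pm(2,q)$. For example, $\CO^+(2,3)$ is dihedral of order $8$.
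\item For $o_9$ with $q$ even, the normal subgroup of order $q^2$ has exponent $4$.
\item One of the two stabilisers for $o_{15}$ with $q$ odd is cyclic.
\item The second stabiliser for $o_{16}$ is not elementary abelian when $q>2$ is even. With $r=1+ct$ and $\sigma(t)=t+c^2t^2$, condition \eqref{eq:rigid} holds, and the square of $a\mapsto r\sigma(a)$ is multiplication by $1+(c^2+c^3)t^2$.
\end{itemize}

\section{Algebraically closed fields and the real numbers}\label{sec:other}

Propositions~\ref{pro:I}, \ref{pro:II} and~\ref{pro:III}, the proof of Lemma~\ref{lem:label}, and the invariant $h$ do not require $\F$ to be finite. Neither does the exclusion of $o_4$, $o_7$ and $o_{11}$. Only the list of field extensions and the square classes can change. If $\operatorname{char}(\F)\ne2$, then $1+N$ still consists of squares, because $1+n=(1+n/2-n^2/8)^2$ when $n^3=0$.

\subsection*{Algebraically closed fields of characteristic different from $2$}
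There are no proper finite extensions, so $o_{10}$, $o_{15}$ and $o_{17}$ disappear. Every unit of every algebra is a square, and all non-singular binary forms are similar. There are $8$ $K$-orbits, one in each of $o_5$, $o_6$, $o_8$, $o_9$, $o_{12}$, $o_{13}$, $o_{14}$ and $o_{16}$, represented by the first matrix in the corresponding row of Table~\ref{tab:reps}.

\subsection*{Algebraically closed fields of characteristic $2$}
The same eight $G$-orbits occur. Every scalar is a square, so binary forms behave as for $q$ even, and again $\Gamma(R)\cong N/N^2$. Thus $o_8$, $o_{12}$, $o_{13}$ and $o_{16}$ split, with second representatives as for $q$ even. There are $12$ $K$-orbits.

\subsection*{The real numbers}
There is no cubic extension, so $o_{17}$ disappears. The arguments for $q$ odd apply with $\tau=-1$, and with $u=0$, $v=-1$ in $(*)$. The one difference is that $P(\mathbb R\times\mathbb C)\cong\mathbb C^\times$ consists of squares, so $o_{15}$ does not split. Ten $G$-orbits have symmetric representatives, and exactly $o_8$, $o_{13}$ and $o_{14}$ split. There are $13$ $K$-orbits.

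\section{Pencils of conics}\label{sec:pencils}

When $\operatorname{char}(\F)\ne2$, sending a symmetric form $M$ to the quadratic form $a\mapsto M(a,a)$ identifies $K$-orbits of lines with projective classes of pencils of conics in $\PG(2,\F)$. We recover Dickson's $15$ classes over $\F_q$ with $q$ odd, and Jordan's $13$ real and $8$ complex classes. In characteristic $2$, pencils of conics correspond instead to solids of $\PG(5,\F)$. For finite fields, that separate problem is solved in~\cite{ALP}.

\end{document}
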